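\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\gp}[3]{(#2\cdot #3)_{#1}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ls}{\lambda_{\mathrm{slow}}}
\newcommand{\lc}{\lambda_{\mathrm{col}}}
\newcommand{\lz}{\lambda_{\mathrm{cen}}}

\begin{document}

\title{The threshold for hyperbolic embeddings of random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maher and Sisto proved that a fixed number of independent random walks with
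bounded steps on an acylindrically hyperbolic group $G$ typically generate a
free group $H$ for which $H\ltimes E(G)$ is hyperbolically embedded. We show
that for $k$ walks of length $n$ this fails with probability at most
$k\lambda^{n+o(n)}$, for an explicit $\lambda<1$. The value $k=\lambda^{-n}$ is
a sharp threshold for a uniform version of the statement, and for the statement
itself when $G$ is hyperbolic. We also obtain an exponential bound, allowing
exponentially many generators, with no moment condition at all.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Acylindrically hyperbolic groups} \cite{osin} are the groups with a
non-elementary acylindrical action on a hyperbolic space. Non-elementary
hyperbolic groups, most mapping class groups and $\mathrm{Out}(F_r)$ are among
them. Much of their theory rests on the virtually free \emph{hyperbolically
embedded subgroups} found by Dahmani, Guirardel and Osin \cite{dgo}. Maher and
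Sisto \cite{ms} showed that such subgroups are generic: they arise, with
probability tending to one, from any fixed number of long independent random
walks with bounded steps.

Here we determine how many random walks may be used, and we remove the
restriction on the steps. The following is a simplified form of our results; the
full statements are Theorems \ref{thm:sharp} and \ref{thm:general}. As usual,
$E(G)$ is the maximal finite normal subgroup of $G$.

\begin{theorem}\label{thm:simple}
Let $\mu$ be a probability measure whose support generates a countable
acylindrically hyperbolic group $G$ as a semigroup. Let $p(k,n)$ be the
probability that $k$ independent random walks of length $n$ freely generate a
subgroup $H$ such that $HE(G)=H\ltimes E(G)$ is hyperbolically embedded in $G$.
\begin{enumerate}
\item There are $K$ and $\theta<1$ such that $p(k,n)\ge 1-Kk\theta^n$ for all $k$
and $n$.
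\item If $\mu$ has finite support, then $\theta$ may be any number larger than the
constant $\lambda<1$ of Definition \ref{def:lambda}.
\item Suppose moreover that $G$ is hyperbolic, and compute $\lambda$ in a locally
finite Cayley graph. If $\theta<\lambda$ and $k\ge\theta^{-n}$, then
$p(k,n)\to0$. If $G$ is also torsion free and $\mu$ is symmetric, then $\lambda$
is the spectral radius of $\mu$.
\end{enumerate}
\end{theorem}

The constant $\lambda$ records three evident obstructions: a generator may be
short, two generators may coincide, or a generator may commute with a fixed
element outside $E(G)$. The content of the theorem is that nothing else goes
wrong earlier. For free groups this gives the following.

\begin{corollary}\label{cor:density}
Choose $\lfloor(2r-1)^{d\ell}\rfloor$ reduced words of length $\ell$ in $F_r$,
$r\ge 2$, independently and uniformly. If $d<\frac12$, then they freely generate a
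malnormal subgroup with probability tending to one as $\ell\to\infty$.
\end{corollary}

For $d>\frac12$ two of the words typically coincide. Bassino, Nicaud and Weil
\cite{bnw}, working with words of length at most $\ell$, obtained a free basis for
$d<\frac14$ and malnormality for $d<\frac1{16}$.

Several other results are close to ours. For fixed $k$, freeness and
quasi-isometric embedding are due to Gilman, Miasnikov and Osin \cite{gmo} for
hyperbolic groups, and to Taylor and Tiozzo \cite{tt} for actions on hyperbolic
spaces. Choi \cite{choi} proved quasi-isometric embedding with an exponential bound
and no moment condition. The additional property needed for a hyperbolic embedding
is geometric separation. Abbott and Hull \cite{ah} extended this part of \cite{ms}
to actions with a WPD element, and Maher and Tiozzo \cite{mt} treated one generator
with an exponential bound. Both papers assume that the steps are bounded and that
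the semigroup generated by the support is a group. The model for our threshold is
Ollivier's phase transition for random \emph{quotients} of hyperbolic groups
\cite{ollivier}, where the spectral radius also appears and torsion can also change
the answer. We use his idea of revealing random words in order of decreasing
multiplicity. The argument without moments is built on Gou\"ezel's pivotal times
\cite{gouezel}.

\section{Background and main theorems}\label{sec:background}

Let a countable group $G$ act by isometries on a geodesic hyperbolic space $(X,d)$
with basepoint $x_0$, and put $|g|=d(x_0,gx_0)$. The action is \emph{acylindrical}
if for every $r$ there is $R(r)$ such that, whenever $d(x,y)\ge R(r)$, the number of
elements moving both $x$ and $y$ at most $r$ is bounded in terms of $r$. A
subsemigroup of $G$ is \emph{non-elementary} if it contains two loxodromic elements
with no common fixed point in $\partial X$. A loxodromic $h$ is \emph{WPD} if for
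every $r$ there is $p$ such that only finitely many elements move both $x_0$ and
$h^px_0$ at most $r$. This is automatic for acylindrical actions.

We always assume that $G$ is non-elementary and has a WPD element. Then $G$ is
acylindrically hyperbolic \cite{osin} and $E=E(G)$ exists \cite[Theorem 6.14]{dgo}.
For loxodromic $h$, the stabilizer of its pair of fixed points is denoted $E(h)$.
Following \cite{ms}, $h$ is \emph{weakly asymmetric} if
$E(h)=\langle h\rangle\ltimes E$. A subgroup $L$ is \emph{geometrically separated}
if for each $R$ the sets $N_R(Lx_0)\cap N_R(gLx_0)$, $g\notin L$, have uniformly
bounded diameter.

\begin{definition}
A subgroup $H$, with given generators $w_1,\dots,w_k$, is \emph{$b$-good}, for
$b>0$, if
\begin{enumerate}
\item[(G1)] every reduced word $u$ of length $\ell$ in the $w_i^{\pm1}$ satisfies
$|u|\ge b\ell$, and
\item[(G2)] $HE$ is geometrically separated.
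\end{enumerate}
\end{definition}

A good subgroup has all the properties obtained in \cite{ms}; see Proposition
\ref{prop:good}. A probability measure $\mu$ on $G$ is \emph{generating} if its
support generates $G$ as a semigroup. It has \emph{light tails} if
$\sum_g\mu(g)e^{a|g|}<\infty$ for every $a$, as happens when its support is bounded
in $X$. We write $w_n=s_1\cdots s_n$ for the random walk with steps of law $\mu$.

\begin{definition}\label{def:lambda}
Put $\lambda=\max\{\ls,\lc,\lz\}$, where
\begin{gather*}
\ls=\inf_{c>0}\,\sup_{n\ge1}\P(|w_n|\le cn)^{1/n},\qquad
\lc=\sup_{n\ge1}\|\mu^{*n}\|_{\ell^2(G)}^{1/n},\\
\lz=\sup_{t\notin E}\,\sup_{n\ge1}\P(w_nt=tw_n)^{1/n}.
\end{gather*}
\end{definition}

The three sequences are supermultiplicative, so each supremum over $n$ is also an
upper limit. For $\lc$ it is a limit. Note that $\|\mu^{*n}\|_2^2$ is the
probability that two independent walks of length $n$ end at the same element.

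\begin{theorem}\label{thm:sharp}
Suppose that the action is acylindrical and that $\mu$ is generating with light
tails. Let $H$ be generated by $k$ independent random walks of length $n$. Then
$\lambda<1$, and the following hold.
\begin{enumerate}
\item For every $\theta>\lambda$ there are $c,K>0$ such that, for all $k$ and $n$,
the subgroup $H$ is $cn$-good with probability at least $1-Kk\theta^n$.
\item Let $0<\theta<\lambda$, $c>0$ and $k\ge\theta^{-n}$. Then the probability that
$H$ is $cn$-good tends to zero. If $\theta<\max\{\lc,\lz\}$, then so does the
probability that the walks freely generate $H$ and $HE$ is hyperbolically embedded.
\item Let $0<\theta<\lambda$, $c>0$ and $k\ge1$ be fixed. Then for infinitely many $n$
the probability that $H$ is not $cn$-good is at least $\theta^n$.
\end{enumerate}
\end{theorem}

\begin{example}
Centralizers can decide the threshold even in a hyperbolic group. Let
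$G=(F_5\times\Z/2)*\Z$, and let $\mu$ be uniform on the standard symmetric generating
set, which has $13$ elements. Eleven of them commute with the involution, so
$\lz\ge 11/13$. The sum of the ten generators coming from $F_5$ has operator norm $6$
on $\ell^2(G)$ \cite{kesten}, so $\lc\le 9/13$.
\end{example}

Our second theorem needs neither moments nor acylindricity. Call $\mu$
\emph{admissible} if the semigroup generated by its support is non-elementary and
contains a weakly asymmetric WPD element. For acylindrical actions this is the
condition of \cite{ms}, with generation understood in the sense of semigroups and with
boundedness omitted. In that case every generating measure is admissible, since weakly
asymmetric elements exist; see \cite[Lemma 6.18]{dgo} and \cite[Section 2]{ms}.

\begin{theorem}\label{thm:general}
For every finite set $\mathcal M$ of admissible measures there are $c,K>0$ and
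$\theta<1$ with the following property. Let $H$ be generated by $k$ independent random
walks, each driven by a measure in $\mathcal M$, of arbitrary lengths
$n_1,\dots,n_k\ge n$. Then $H$ is $cn$-good with probability at least $1-Kk\theta^n$.
\end{theorem}

One would like a single statement with the constant of Theorem \ref{thm:sharp} and no
moment condition. That statement is false.

\begin{prop}\label{prop:counter}
Let $\phi\colon\Z_{\ge0}\to[1,\infty)$ satisfy $\log\phi(t)=o(t)$. On a free group
acting on its Cayley tree, there is a symmetric generating measure with
$\sum_g\mu(g)\phi(|g|)<\infty$ for which the conclusion of Theorem \ref{thm:sharp}(1)
fails.
\end{prop}

We do not decide whether one finite exponential moment is enough in Theorem
\ref{thm:sharp}. Also, both in Proposition \ref{prop:counter} and in Theorem
\ref{thm:sharp}(2) when $\ls$ is the strictly largest rate, what is shown to fail is
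the uniform bound (G1). We make no claim that hyperbolic embedding fails in those cases.

\subsection{Hyperbolically embedded subgroups}

A subgroup $L$ is \emph{hyperbolically embedded} in $G$ with respect to $Y\subset G$ if
$\Cay(G,Y\sqcup L)$ is connected and hyperbolic, and for each $r$ only finitely many
elements of $L$ can be reached from $1$ by a path of length at most $r$ using no edge of
the subgraph $\Cay(L,L)$. Such a subgroup is almost malnormal: $L\cap gLg^{-1}$ is finite
for $g\notin L$ \cite[Proposition 4.33]{dgo}.

A finitely generated subgroup which is quasi-isometrically embedded in $X$ and
geometrically separated is hyperbolically embedded \cite[Theorem 4.42]{dgo}. If the action
is acylindrical and $X=\Cay(G,Y)$, one may use this same $Y$ \cite{hull,ams}.

\begin{prop}\label{prop:good}
If $H=\langle w_1,\dots,w_k\rangle$ is $b$-good, then $H$ is freely generated by the $w_i$
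and quasi-isometrically embedded in $X$, each $w_i$ is loxodromic and weakly asymmetric,
and $HE=H\ltimes E$ is hyperbolically embedded in $G$.
\end{prop}

\begin{proof}
By (G1), $H$ is free on the $w_i$ and quasi-isometrically embedded. In particular
$H\cap E=1$, and the criterion above applies to $HE$. If $g\in E(w_i)$, then
$g\langle w_i\rangle x_0$ is at finite Hausdorff distance from $\langle w_i\rangle x_0$, so
$g=he\in HE$ by (G2). Then $h$ preserves the axis of $w_i$ in the Cayley tree of $H$, so
$h\in\langle w_i\rangle$.
\end{proof}

Thus parts (1) and (2) of Theorem \ref{thm:simple} follow from Theorems \ref{thm:general}
and \ref{thm:sharp}. Part (3) and Corollary \ref{cor:density} are deduced in Section
\ref{sec:hyperbolic}.

\subsection{Outline}

Near the threshold, two generators may fellow travel for most of their length, so small
cancellation estimates like those of \cite{ms} are not available. Instead we show in Section
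\ref{sec:polygons} that a polygon with boundedly many sides cannot consist almost entirely of
generators. Such a polygon is close to a tree, so its sides split into matching pairs of arcs.
Acylindricity turns these matches into equations in $G$, and we find that every step of every
side takes part in one of the three kinds of event in Definition \ref{def:lambda}. An entropy
inequality bounds the probability of this, even if generators are repeated. These tools are
prepared in Section \ref{sec:estimates}. Section \ref{sec:light} deduces the threshold and its
corollaries.

Section \ref{sec:general} proves Theorem \ref{thm:general}, independently of Sections
\ref{sec:estimates}--\ref{sec:light}. The difficulty there is that one enormous step may
contain a copy of every other generator, so that matches are no longer unlikely. We use a
periodicity argument to reduce the relative position of two fellow travelling words to
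boundedly many possibilities. After that, fellow travelling forces linearly many independent
random choices.

\subsection{Notation and standing assumptions}

We write $\gp{z}{x}{y}=\frac12(d(z,x)+d(z,y)-d(x,y))$, and fix $\delta\ge1$ with
\[
\gp{w}{x}{z}\ge\min\{\gp{w}{x}{y},\gp{w}{y}{z}\}-\delta\qquad\text{for all }w,x,y,z .
\]
Then geodesic quadrilaterals are $8\delta$-slim, and $d(z,[x,y])\le\gp{z}{x}{y}+2\delta$. An
isometry moving both ends of a geodesic at most $r$ moves all its points by an amount bounded
in terms of $r$ and $\delta$. Since $E$ is finite and normal, it moves the points of $Gx_0$,
and hence the points of geodesics between them, a uniformly bounded distance.

For each $g$ we fix a unit speed geodesic $[x_0,gx_0]$. The generators of $H$ are written
$w_{i,n}$, or $w_{i,n_i}$, and $\gamma_i$ is the geodesic from $x_0$ to $w_{i,n}x_0$. For an
interval of times $J=(a,b]$, the \emph{increment} of a walk is $s(J)=s_{a+1}\cdots s_b$.
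Constants never depend on $k$ or $n$. In proving a bound $Kk\theta^n$ we may assume that $n$
is large and that $k\theta^n<1$.

\section{Estimates for random walks}\label{sec:estimates}

In this section and the next, the hypotheses of Theorem \ref{thm:sharp} are in force and
$\lambda<\rho<1$. (Part (1) of that theorem would be vacuous if $\lambda$ were $1$. We prove
$\lambda<1$ in Section \ref{sec:above}.)

\subsection{Exponential decay}

\begin{lemma}\label{lem:decay}
Let $w$ and $w'$ be independent random walks. There are $\kappa,D>0$ such that the following
hold for all $m,m',\ell\ge0$.
\begin{enumerate}
\item $\P(|w_m|\le\ell)\le\rho^{m-\ell/\kappa}$.
\item $\P((w'_{m'})^{\e}=f_1w_mf_2^{-1})\le\rho^{m+m'}$ for all $f_1,f_2\in G$ and $\e=\pm1$.
\item $\P(w_m^{-1}t_1w_m=t_2)\le K(t_1,t_2)\rho^m$ for all $t_1,t_2\notin E$.
\item $\P(\sum_{x\le m}|s_x|>Dm)\le\rho^m$. Moreover, for each $\xi>0$ there is a finite set
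$A\subset G$ with $\P(\sum_{x\le m,\,s_x\notin A}(1+|s_x|)>\xi m)\le\rho^m$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa$ with $\P(|w_m|\le\kappa m)\le\rho^m$ for all $m$. This gives (1) when
$\ell\le\kappa m$, and otherwise (1) is trivial. Part (2) is the Cauchy--Schwarz inequality.
In (3) we may assume $v^{-1}t_2v=t_1$ for some $v$. Choose $j$ with $\mu^{*j}(v)>0$. If the
event occurs and the next $j$ steps have product $v$, then $w_{m+j}$ commutes with $t_1$. So
$K=1/\mu^{*j}(v)$ works.

The first half of (4) follows from Markov's inequality for $\exp\sum|s_x|$. For the second,
choose $a$ with $2e^{-a\xi}\le\rho$. By dominated convergence there is a finite $A$ with
$\mathbb E\exp(a(1+|s_1|)1_{s_1\notin A})\le2$, and we apply Markov's inequality again.
\end{proof}

\subsection{Repeated generators}

A first moment bound is not enough for configurations in which a generator occurs several
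times. The next lemma combines Ollivier's ordering by multiplicity \cite{ollivier} with the
entropy form of Finner's inequality \cite{finner}. We identify a sample path with its sequence
of steps.

\begin{lemma}\label{lem:entropy}
Let $m_1\ge\dots\ge m_r\ge1$ be integers with sum $p$. Let $\mathcal A_1,\dots,\mathcal A_M$ be
events concerning $r$ independent sample paths of length $n$. Suppose that $\mathcal A_e$ depends
only on the steps indexed by $J_e\subset\{1,\dots,r\}\times\{1,\dots,n\}$, and that each index
$(j,x)$ lies in at most $m_j$ of the sets $J_e$. Let $q$ be the probability that, among $k$
independent sample paths, some ordered $r$-tuple with distinct indices satisfies all the
$\mathcal A_e$. Then
\[
q^{m_1}\le k^p\prod_e\P(\mathcal A_e).
\]
\end{lemma}

\begin{proof}
Assume $q>0$. Condition on the existence of such a tuple, select one by a fixed rule, and let
$\pi$ be the law of its steps. For a set $J$ of indices, let $\KL(J)$ be the relative entropy of
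the $J$-marginal of $\pi$ with respect to $\mu^{\otimes J}$. Write $\KL_j$ for its value on the
first $j$ paths. By a union bound, the marginal on these paths has density at most $k^j/q$, so
\[
\KL_j\le j\log k-\log q .
\]
Order the indices lexicographically. Let $c(z)\ge0$ be the expected relative entropy, with respect
to $\mu$, of the conditional law of step $z$ given all earlier steps. By the chain rule,
$\sum_xc(j,x)=\KL_j-\KL_{j-1}$. By convexity, conditioning on fewer steps does not increase this
expected relative entropy. So the chain rule also gives $\KL(J)\le\sum_{z\in J}c(z)$ for every $J$.
Finally $\KL(J_e)\ge-\log\P(\mathcal A_e)$, because $\pi(\mathcal A_e)=1$. With $m_{r+1}=0$ we obtain
\[
-\sum_e\log\P(\mathcal A_e)\le\sum_jm_j(\KL_j-\KL_{j-1})=\sum_j(m_j-m_{j+1})\KL_j
\le p\log k-m_1\log q.\qedhere
\]
\end{proof}

\subsection{Matching}

Given a sample path of length $n$, put $z_x=w_xx_0$, $\gamma=[x_0,z_n]$ and
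$f(z)=\gp{x_0}{z}{z_n}$. For $0\le u\le|w_n|$ let
\[
\tau(u)=\min\{x: f(z_x)\ge u\}.
\]
This is a non-decreasing function of $u$. We show that at most parameters $u$, a match between
geodesics forces one of finitely many equations in $G$.

\begin{prop}\label{prop:regular}
For all $K,\xi>0$ there are a constant $B$, a finite set $F\subset G$, and a rule declaring some
parameters $u\in[0,|w_n|]$ of each sample path to be \emph{regular}, such that:
\begin{enumerate}
\item For large $n$, with probability at least $1-2\rho^n$, the non-regular parameters have
Lebesgue measure at most $\xi n$.
\item If $u$ is regular, then $d(z_{\tau(u)},\gamma(u))\le B$.
\item Let $u,u'$ be regular for sample paths $w,w'$, which may be equal. Suppose that $g\in G$ and
$\e=\pm1$ satisfy $d(g\gamma(u+v),\gamma'(u'+\e v))\le K$ for all $|v|\le B$. Then
$(w'_{\tau'(u')})^{-1}gw_{\tau(u)}\in F$.
\end{enumerate}
\end{prop}

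\begin{proof}
Put $\Delta=R(2K+24\delta)+6\delta$. Choose $T\ge3(2\Delta+D)/\xi$, and let $A$ be given by Lemma
\ref{lem:decay}(4) for $\xi/(6\Delta)$. For $\Delta<u<|w_n|-\Delta$, let $W(u)$ be the set of integers
in $[\tau(u-\Delta),\tau(u+\Delta)]$. Call such a $u$ regular if $\#W(u)\le T$ and $s_x\in A$ for all
$x\in W(u)$.

We have $x\in W(u)$ exactly when $\max_{y\le x}f(z_y)\ge u-\Delta$ and $\max_{y<x}f(z_y)<u+\Delta$. As
$f$ is $1$-Lipschitz, this confines $u$ to an interval of length at most $2\Delta+|s_x|$. Hence the
non-regular parameters have measure at most
\[
2\Delta+\frac1T\sum_x(2\Delta+|s_x|)+\sum_{s_x\notin A}(2\Delta+|s_x|),
\]
and (1) follows from Lemma \ref{lem:decay}(4).

Let $u$ be regular and $|v-u|\le\Delta$. Put $z=z_{\tau(u-\Delta)-1}$ and $z'=z_{\tau(u+\Delta)}$, so
that $f(z)\le v\le f(z')$ and $f(z')-f(z)>\delta$. Hyperbolicity gives
\[
\gp{x_0}{z}{\gamma(v)}\ge f(z)-\delta,\qquad \gp{x_0}{z'}{\gamma(v)}\ge v-\delta,\qquad
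\gp{x_0}{z}{z'}\le f(z)+\delta .
\]
Together these say that $\gp{\gamma(v)}{z}{z'}\le3\delta$, so $\gamma(v)$ is within $5\delta$ of any
geodesic from $z$ to $z'$. By regularity, the pair $w_{\tau(u)}^{-1}(z,z')$ belongs to a finite list
depending only on $T$ and $A$. Taking a finite $\delta$-net in one geodesic for each pair, we get a
finite set $Y\subset X$ with
\[
d(w_{\tau(u)}^{-1}\gamma(v),Y)\le6\delta\qquad\text{whenever $u$ is regular and $|v-u|\le\Delta$.}
\]
This proves (2) with $B=\Delta+\max_{y\in Y}d(x_0,y)$.

In (3), choose $y_\pm\in Y$ within $6\delta$ of $w_{\tau(u)}^{-1}\gamma(u\pm\Delta)$. The element in
question sends $y_\pm$ to within $K+12\delta$ of points $y'_\pm\in Y$. Since
$d(y_-,y_+)\ge R(2K+24\delta)$, acylindricity leaves finitely many elements for each choice of the four
points.
\end{proof}

\section{Polygons}\label{sec:polygons}

A \emph{polygon} is a closed concatenation of geodesics, its sides.

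\begin{lemma}\label{lem:pairing}
For every $P$ there are $K_1$ and $Q$ with the following property. In any polygon with at most $P$
sides, one can delete a segment of length at most $K_1$ from the end of each side, cut the rest into at
most $Q$ arcs, and group the arcs in pairs. The two arcs of a pair lie on different sides, and some
isometry between them moves each point at most $K_1$.
\end{lemma}

\begin{proof}
By tree approximation \cite[Chapter 2, Theorem 12]{gh}, the vertices map to a finite metric tree so that
distances do not increase, and decrease by at most a constant depending on $P$ and $\delta$. Identify each
side of the resulting polygon in the tree with an initial segment of the original side. For
$x\in[v,v']$ and any $z$, the distance $d(z,x)$ differs by at most $2\delta$ from
\[
\max\{d(z,v)-d(v,x),\ d(z,v')-d(v',x)\},
\]
with equality in a tree. Apply this first with $z$ a vertex, and then with $z$ any point of a side. It
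follows that points with the same image in the tree are a bounded distance apart. Subdivide the tree spanned
by the vertices at its branch points and at the vertices. The closed path crosses each edge an even number of
times, and each side crosses it at most once. Pair off the crossings.
\end{proof}

We consider polygons in which some sides are designated as \emph{generator sides}. Such a side has a label
$(g,i)$ and is the geodesic $g\gamma_i$, traversed in either direction. The polygon is \emph{reduced} if the
pairs $(gE,i)$ are distinct for distinct generator sides.

\begin{prop}\label{prop:polygon}
For every $\theta>\lambda$ there are $c_0,D>0$ such that for every $P$ there is $K$ with the following
property. With probability at least $1-Kk\theta^n$, all $\gamma_i$ have length at most $Dn$, and in every
reduced polygon with at most $P$ sides, of which $p$ are generator sides, the other sides have total length at
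least $c_0pn$.
\end{prop}

It is essential that $c_0$ does not depend on $P$.

\begin{proof}
\emph{Step 1: constants.} Choose $\rho>\lambda$ and $\eta>0$ with $\rho e^{3\eta}\le\theta<1$. Take $\kappa$
and $D$ from Lemma \ref{lem:decay}, and choose $0<c_0\le\frac12$ with $\rho^{-2c_0/\kappa}\le e^\eta$. Put
$\xi=c_0/6$.

Now fix $P$, and take $K_1,Q$ from Lemma \ref{lem:pairing}. Apply Proposition \ref{prop:regular} to $(K_1,\xi)$
to get $B$ and $F$. Let $\Sigma$ be a large constant, to be chosen in terms of the preceding ones. Apply
Proposition \ref{prop:regular} again, to $(K_1+\Sigma,\xi)$, to get $B'$, $F'$ and a second notion of
regularity. Outside an event of probability $5k\rho^n$, every $\gamma_i$ has length at most $Dn$, and its
non-regular parameters have measure at most $\xi n$ for each notion. Assume this, and suppose that some reduced
polygon violates the conclusion. In particular $p\ge1$.

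\emph{Step 2: removing overlaps.} Apply Lemma \ref{lem:pairing}, and discard the pairs that involve a
non-generator side. This discards length less than $c_0pn$ from the generator sides. A remaining pair lies on
sides labelled $(g_1,i)$ and $(g_2,i')$. With $g=g_2^{-1}g_1$, it gives an isometry $\varphi\colon I\to I'$ of
parameter intervals such that
\[
d(g\gamma_i(u),\gamma_{i'}(\varphi(u)))\le K_1\qquad(u\in I).
\]
If $i=i'$, then $g\notin E$, and we modify the pair as follows.
\begin{itemize}
\item If $\varphi$ is a reflection, cut $I$ at the fixed point, if it contains it.
\item If $\varphi$ is a translation by more than $\Sigma$, cut $I$ into at most $|I|/\Sigma+1$ pieces of length
at most $\Sigma$.
\item If $\varphi$ is a translation by at most $\Sigma$, dissolve the pair and call both arcs \emph{fixed}. Then
$g$ moves all points of $\gamma_i(I)$ and $\gamma_i(I')$ at most $K_1+\Sigma$.
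\end{itemize}
In the first two cases, cut $I'$ accordingly and pair corresponding pieces. Now in every pair with $i=i'$ the two
parameter intervals have disjoint interiors. There are $M\le2Q+PDn/\Sigma$ arcs, of which at most $Q$ are fixed.

\emph{Step 3: conditions on the steps.} For a pair, call $u\in I$ an \emph{anchor} if it is at least $B$ from the
ends of $I$ and both $u$ and $\varphi(u)$ are regular. If there are anchors, choose anchors $u_1\le u_2$ within $1$
of the infimum and supremum of all anchors. The function $\tau$ of the $i$th walk gives a time interval
$J=(\tau(u_1),\tau(u_2)]$. In the same way, $\varphi([u_1,u_2])$ gives a time interval $J'$ of the $i'$th walk.
Proposition \ref{prop:regular}(3), applied at $u_1$ and at $u_2$, yields
\begin{equation}\label{eq:col}
s(J')^{\e}=f_1\,s(J)\,f_2^{-1},\qquad f_1,f_2\in F,\quad \e=\pm1 .
\end{equation}
If $i=i'$, then $J$ and $J'$ are disjoint, because $\tau$ is monotone.

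For a fixed arc do the same with $\varphi$ replaced by the identity, using $B'$ and the second notion of
regularity. The two elements of $F'$ obtained are conjugates of $g$, so
\begin{equation}\label{eq:cen}
s(J)^{-1}\,t_1\,s(J)=t_2,\qquad t_1,t_2\in F'\setminus E .
\end{equation}

On each generator side the time intervals chosen so far are disjoint. For each interval $J$ of $(0,n]$ lying
before, between or after them, we record the condition
\begin{equation}\label{eq:slow}
|s(J)|\le\ell_J,\qquad\text{where }\ell_J=\lceil|s(J)|\rceil .
\end{equation}
We claim that
\begin{equation}\label{eq:total}
\sum_J\ell_J\le2c_0pn .
\end{equation}
Indeed, apart from length $2B+2$, the part of a paired arc outside $[u_1,u_2]$ consists of parameters which are
non-regular or whose partners are. The same holds for the whole arc if it has no anchors, and similarly for fixed
arcs. So the gaps between the chosen parameter intervals have total length at most
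$c_0pn+3\xi pn+(2B+2)M+O(1)$. By Proposition \ref{prop:regular}(2), passing from the lengths of the gaps to the
numbers $\ell_J$ adds at most $(2B+1)M+O(1)$. Thus \eqref{eq:total} holds for large $n$, provided that
$(4B+3)PD/\Sigma\le c_0/4$.

\emph{Step 4: counting.} A \emph{pattern} consists of the number $p$, the partition of the generator sides according
to their index $i$, and the list of conditions \eqref{eq:col}--\eqref{eq:slow}. It does not include the values of the
indices. For large $n$ there are at most $2M+P\le\beta n$ time intervals, where $\beta=3PD/\Sigma$.

To specify a pattern, list the intervals in order, side by side. Their lengths are non-negative integers with sum at
most $Pn$, and so are the $\ell_J$. Give each interval a tag recording its side, the type of its condition, the
original arc and pair of Lemma \ref{lem:pairing} it came from, and the values of $\e,f_1,f_2$. The tags determine
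which intervals are partners in \eqref{eq:col}, since within an original pair they correspond in the same or in the
opposite order, according to $\e$. The number $Z$ of possible tags does not depend on $\Sigma$. The remaining data,
including the elements of $F'$, have $O(1)$ possible values. So the number of patterns is at most
\[
O(n)\binom{Pn+\lfloor\beta n\rfloor}{\lfloor\beta n\rfloor}^{2}Z^{\beta n},
\]
which is at most $e^{\eta n}$ for large $n$, once $\Sigma$ is large enough.

Fix a pattern, and let $m_1\ge\dots\ge m_r$ be the sizes of the classes of its partition. The time intervals partition
$(0,n]$ on each generator side. Hence each step of the $j$th walk occurs in exactly $m_j$ conditions, and the intervals
have total length $pn$. The two increments in \eqref{eq:col} are independent, and at most $Q$ conditions have type
\eqref{eq:cen}. By Lemma \ref{lem:decay} and \eqref{eq:total}, the product of the probabilities of the conditions is at
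most
\[
O(1)\,\rho^{pn-2c_0pn/\kappa}\le(\rho e^{2\eta})^{pn}.
\]
By Lemma \ref{lem:entropy}, the pattern is realized with probability at most $(k(\rho e^{2\eta})^n)^{p/m_1}$. This is at
most $k(\rho e^{2\eta})^n$, since $p\ge m_1$ and $k\theta^n<1$. Summing over patterns gives at most $k\theta^n$.
\end{proof}

\section{Special case: light tails}\label{sec:light}

\subsection{Below the threshold}

We use the local-to-global principle and the stability of quasigeodesics \cite[Chapter 3]{cdp} in the following form.
Given $\delta,c_0,D$, there are $P_0,c,M>0$ such that any sequence $y_0,\dots,y_\ell$ in a geodesic $\delta$-hyperbolic
space with
\[
c_0|a-b|\le d(y_a,y_b)\le D|a-b|\qquad\text{for }|a-b|\le P_0
\]
satisfies $d(y_a,y_b)\ge c|a-b|$ for all $a,b$, and lies at Hausdorff distance at most $M$ from any geodesic
$[y_0,y_\ell]$. (The usual additive constant is removed by enlarging $P_0$ and decreasing $c$.) We apply this to the metric
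$d/n$, which is also $\delta$-hyperbolic.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $c_0,D$ from Proposition \ref{prop:polygon}, and then $P_0,c,M$ as above. Put $M'=2M+8\delta$, choose an integer
$\ell_0>2M'/c_0$, and put $\ell_1=(D\ell_0+2M')/c$. Assume that the conclusion of Proposition \ref{prop:polygon} holds for a
fixed $P\ge P_0+\ell_0+\ell_1+2$, and that $c_0n>\max_{e\in E}|e|$.

A reduced word $u$ in the generators gives a path of generator sides from $x_0$ to $ux_0$. If two of its sides have the same
pair $(gE,i)$, then, as $E$ is normal and $u$ is reduced, a non-empty proper subword of $u$ represents an element of $E$. We
claim that $|u|\ge c_0\ell n$ if $u$ has length $\ell\le P_0$. By induction, no non-empty proper subword lies in $E$. So the
path, closed up by a geodesic, is a reduced polygon, and the claim follows. The local-to-global principle now gives (G1) with
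$b=cn$. In particular $H$ is free on its generators and $H\cap E=1$.

For (G2), fix $R$ and suppose that $N_R(HEx_0)\cap N_R(gHEx_0)$ has sufficiently large diameter in terms of $R$ and $n$. Then
a geodesic with ends in $Hx_0$ has a long subsegment within $8\delta$ of a geodesic with ends in $gHx_0$. Along that
subsegment we find $h_1x_0,h_2x_0\in Hx_0$, where $h_1^{-1}h_2$ has word length $\ell_0$, which lie within $M'n$ of points
$gh_1'x_0,gh_2'x_0\in gHx_0$. By (G1), $h_1'^{-1}h_2'$ has word length at most $\ell_1$.

The paths of these two words and two connecting geodesics form a polygon with at most $P$ sides. It has at least $\ell_0$
generator sides, and the other sides have total length at most $2M'n<c_0\ell_0n$. So it is not reduced. The two offending
sides cannot lie on the same path. Hence $hE=gh'E$ for some $h,h'\in H$, and $g\in HE$.
\end{proof}

\subsection{Above the threshold}\label{sec:above}

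\begin{proof}[Proof of Theorem \ref{thm:sharp}(2) and (3)]
Choose one of the three rates which exceeds $\theta$, and a number $\theta'$ strictly between the two. Fix $s$ in the support
of $\mu$.

Suppose $\theta'<\ls$. Choose $m$ with $\P(|w_m|\le cm/2)\ge\theta'^m$. Split a walk into blocks of length $m$, and require the
leftover steps to equal $s$. For large $n$ this gives $\P(|w_n|<cn)\ge\mu(s)^m\theta'^n$. So if $k\ge\theta^{-n}$, some
generator violates (G1) with probability tending to one. The same estimate gives (3).

Suppose $\theta'<\lc$, and put $\sigma=\|\mu^{*n}\|_2$. The number of pairs $i<j$ with $w_{i,n}=w_{j,n}$ has mean
$\binom k2\sigma^2$. Its variance is at most $k^2\sigma^2+k^3\sum_g\mu^{*n}(g)^3\le k^2\sigma^2+k^3\sigma^3$. If
$k\ge\theta^{-n}$, then $k\sigma\to\infty$, so by Chebyshev's inequality two generators coincide with probability tending to
one. For (3), let $n$ be large and even. The two halves of the first walk have the same increment with probability
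$\|\mu^{*n/2}\|_2^2\ge\theta'^n$. A square is not weakly asymmetric, so then $H$ is not good.

Suppose $\theta'<\lz$. Choose $t\notin E$ and $m$ with $\P(w_m\in C(t))\ge\theta'^m$, where $C(t)$ is the centralizer. If $r$ is
the residue of $n$ modulo $m$, then $\P(w_n\in C(t)s^r)\ge\mu(s)^m\theta'^n$. So if $k\ge\theta^{-n}$, then with probability
tending to one four generators $v_1,\dots,v_4$ lie in this coset, and $t$ commutes with $v_1v_2^{-1}$ and $v_3v_4^{-1}$. Suppose
that the generators are a free basis. These two elements then have trivial common centralizer in $HE/E\cong H$, so $t\notin HE$.
But $HE\cap tHEt^{-1}$ is infinite. Thus $HE$ is not hyperbolically embedded, and $H$ is not good. For (3), let $m$ divide $n$.
Then $w_{1,n}\in C(t)$ with probability at least $\theta'^n$. If $H$ were $cn$-good, $t$ would lie in
$\langle w_{1,n}\rangle E\setminus E$, so $|t|\ge cn-O(1)$. This is false for large $n$.
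\end{proof}

To see that $\lambda<1$, let $\theta_0<1$ be the constant given for $\mu$ by Theorem \ref{thm:general}. If
$\theta_0<\theta<\lambda$, that theorem contradicts part (2) for $k=\lceil\theta^{-n}\rceil$. So $\lambda\le\theta_0$.

\subsection{Hyperbolic and free groups}\label{sec:hyperbolic}

\begin{proof}[Proof of Theorem \ref{thm:simple}(3)]
A ball of radius $cn$ has at most $e^{O(cn)}$ elements, each of $\mu^{*n}$-measure at most $\lc^n$. So $\ls\le\lc$, and Theorem
\ref{thm:sharp}(2) applies. If $G$ is torsion free, centralizers of non-trivial elements are cyclic and undistorted. Each
therefore meets the support of $\mu^{*n}$ in $O(n)$ elements, which gives $\lz\le\lc$. For symmetric $\mu$ we have
$\|\mu^{*n}\|_2^2=\mu^{*2n}(1)$, so $\lc$ is the spectral radius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Put $q=2r-1$. For simple random walk, $\lambda=2\sqrt q/(q+1)$ \cite{kesten}. Let $n=a\ell$, where $a$ is a large odd integer. By
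the ballot theorem and the entropy bound for binomial coefficients,
\[
\P(|w_n|=\ell)\ge\frac{\ell}{n}\binom{n}{(n+\ell)/2}\frac{q^{(n+\ell)/2}}{(q+1)^n}
\ge\frac{\lambda^nq^{\ell/2}e^{-\ell/a}}{a(n+1)} .
\]
Take $k=\lfloor(\lambda e^{1/a^2})^{-n}\rfloor$ walks. By Theorem \ref{thm:sharp}, with probability tending to one they freely
generate an almost malnormal, hence malnormal, subgroup $H$. The expected number with reduced length $\ell$ is at least
$q^{\ell/2}e^{-2\ell/a}/O(\ell)$. So for large $a$, at least $q^{d\ell}$ of them have reduced length $\ell$, with probability
tending to one. Given which walks these are, their endpoints are independent uniform reduced words. The first
$\lfloor q^{d\ell}\rfloor$ generate a free factor of $H$, which is malnormal in $H$ and therefore in $F_r$.
\end{proof}

\subsection{Heavy tails}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $r=10^6$, let $\mu_0$ drive simple random walk on $F_r$, and let $W_\ell$ be the set of $r^\ell$ positive words of length
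$\ell$. Choose positive integers $N_\ell\to\infty$ so slowly that $\sum2^{-\ell}\phi(\ell N_\ell)<\infty$. Let $\nu$ be the law of
$u^{\pm N_\ell}$, where $\ell\ge1$ has probability $2^{-\ell}$, and $u\in W_\ell$ and the sign are uniform. Put
\[
\mu=(1-\e)\mu_0+\e\nu,\qquad \e=1/(2\sqrt r).
\]
The operator norm of $\mu_0$ on $\ell^2(F_r)$ is $\sqrt{2r-1}/r$ \cite{kesten}. The same bound holds on $\ell^2(F_r/C(t))$ for
$t\ne1$, since $C(t)$ is amenable. So $\lc,\lz\le2/\sqrt r$, and $\ls\le\lc$ as above. Take $\theta=3/\sqrt r>\lambda$, $n=3\ell$
and $k=2(30r)^\ell$. Then $k\theta^n=2(0.81)^\ell\to0$.

Consider paths consisting of $\ell$ pairs of mutually inverse letters followed by $\ell$ positive letters. They show that
$\P(w_n\in W_\ell)\ge r^{2\ell}(3r)^{-3\ell}=(27r)^{-\ell}$. So, with probability tending to one, some $w_{i,n}$ with $i\le k/2$
equals an element $u\in W_\ell$. Given $u$, each walk with index $j>k/2$ has probability at least
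$\frac\e2(2r)^{-\ell}(1-\e)^{3\ell}\ge\frac\e2(27r)^{-\ell}$ of starting with the step $u^{N_\ell}$ and continuing with single
letters. With probability tending to one some walk does so. Then the reduced word $w_{i,n}^{-N_\ell}w_{j,n}$, of length $N_\ell+1$,
moves $x_0$ at most $n$. For every $c>0$ and large $\ell$, this violates (G1) with $b=cn$.
\end{proof}

\section{General case: arbitrary tails}\label{sec:general}

We now prove Theorem \ref{thm:general}. The action is no longer assumed to be acylindrical.

\subsection{Schottky sets and pivots}

A sequence $y_0,\dots,y_m$ is a \emph{$(C,\Lambda)$-chain} if $\gp{y_j}{y_{j-1}}{y_{j+1}}\le C$ and $d(y_j,y_{j+1})\ge\Lambda$
wherever these make sense. If $\Lambda\ge2C+4\delta+1$, then by \cite[Lemmas 3.7 and 3.8]{gouezel},
\begin{equation}\label{eq:chain}
d(y_0,y_m)\ge m\qquad\text{and}\qquad\gp{y_b}{y_a}{y_c}\le C+2\delta\quad(a<b<c).
\end{equation}
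So if $\Lambda$ is large compared with $C$ and $\delta$, the points lie in order along $[y_0,y_m]$, within $C+4\delta$ of it.

The construction in part (3) of the next lemma is adapted from the $K$-asymmetric elements of \cite{ms}.

\begin{lemma}\label{lem:schottky}
For admissible $\mu$ there is $C$ such that, for every $\Lambda$, the support of some $\mu^{*j}$ contains a set $S$ of $2^{11}$
elements with the following properties.
\begin{enumerate}
\item $\gp{x_0}{a^\e x_0}{\tilde a^\e x_0}\le C$ for distinct $a,\tilde a\in S$ and $\e=\pm1$.
\item $|a|\ge10\Lambda$ for $a\in S$.
\item If $a\in S$ and $g$ moves both $x_0$ and $ax_0$ at most $10\Lambda$, then $g\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a weakly asymmetric WPD element of the semigroup generated by the support. Every finite subgroup of $E(h)$ lies in $E$. By
ping-pong, the semigroup contains loxodromics $f_1,\dots,f_{2^{11}}$ whose fixed point sets are disjoint from each other and from that
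of $h$. Replace all these elements by positive powers lying in the support of one convolution power. This does not change $E(h)$. Let
$S$ consist of the elements
\[
a=f^ph^pf^ph^pf^p,\qquad f\in\{f_1,\dots,f_{2^{11}}\},
\]
for large $p$. Gromov products at $x_0$ between powers of two different chosen elements are bounded. So the six partial products of $a$
give a chain whose first constant is independent of $p$ and whose second tends to infinity. Thus $[x_0,a^\e x_0]$ passes uniformly close
to $f^{\e p}x_0$, and (1) and (2) follow.

An element $g$ as in (3) moves all six points a distance bounded independently of $p$. For each $r$ and all large $p$, an element moving
$x_0$ and $h^px_0$ at most $r$ lies in $E(h)$ \cite[Proposition 6]{bf}. Hence $f^{-p}gf^p\in E(h)\cap zE(h)z^{-1}$, where
$z=h^pf^p\notin E(h)$. This intersection is finite \cite[Corollary 6.6]{dgo}, so it lies in $E$, and so does $g$.
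\end{proof}

Fix such a set for each measure in $\mathcal M$. From now on $O(1)$ denotes a constant which is also \emph{independent of $\Lambda$}, and
$x\approx y$ means $d(x,y)=O(1)$. We take $\Lambda$ much larger than the finitely many such constants that occur. A \emph{chain} is an
$(O(1),\Lambda)$-chain.

By (1), (2) and hyperbolicity, for any $x,y\in X$ and $\e=\pm1$, all but at most two $a\in S$ satisfy
$\gp{x_0}{x}{a^\e y}\le C+2\delta$. So $S$ is a $(\frac1{100},C+2\delta,10\Lambda)$-Schottky set in the sense of
\cite[Definition 3.11]{gouezel}. The construction of pivotal times then gives the following.

\begin{prop}[{Gou\"ezel \cite[Section 4]{gouezel}}]\label{prop:pivots}
There is $\kappa>0$ such that, for all large $n$, an extension of the probability space has a countable partition with the following
property. Outside a union of atoms of probability at most $e^{-\kappa n}$, on each atom
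\[
w_n=u_0a_1u_1\cdots a_mu_m,\qquad m\ge\kappa n,
\]
where $m$ and the $u_j$ are constant, and the $a_j$ are independent, each uniform on a subset containing at least half of $S$. For all
values of the $a_j$, the points $x_0,\ u_0x_0,\ u_0a_1x_0,\ \dots,\ w_nx_0$ form an $(O(1),9\Lambda)$-chain.
\end{prop}

In the language of \cite{gouezel}, the atoms are the classes of pivoted sequences (see Lemma 4.7 there), and the bound on $m$ is
Proposition 4.11 there. We have absorbed the first pivotal element into $u_0$.

Apply this to each of the $k$ walks, and condition on non-exceptional atoms. This discards probability at most $ke^{-\kappa n}$. Let $N$ be
the largest multiple of $10$ with $3N\le\kappa n$. By conditioning on surplus $a_j$ and using \eqref{eq:chain}, we may assume that each
generator has exactly $3N$ random factors. We call these the \emph{variables}. They are independent, and each takes any given value with
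probability at most $2^{-10}$. An occurrence $a^{\pm1}$ of a variable in a word, or the corresponding segment of a chain, is a \emph{pivot}.

We will use the following consequence of Lemma \ref{lem:schottky} and \eqref{eq:chain} twice. Suppose that two chains from $x_0$ agree up to
$vx_0$, continue with different values of the same pivot, and end at $y$ and $\tilde y$. Then the three Gromov products of $x_0,y,\tilde y$
at $vx_0$ are $O(1)$, and so
\begin{equation}\label{eq:branch}
\gp{x_0}{y}{\tilde y}=|v|+O(1),\qquad d(x_0,y),\ d(x_0,\tilde y)\ge|v|+9\Lambda .
\end{equation}

\subsection{Freeness}

Call the $2k$ symbols $w_{i,n_i}^{\pm1}$ \emph{letters}. The middle $N$ pivots of a letter form its \emph{core}. For a letter $w$, let $y(w)$
be the initial point of its core in the chain from $x_0$ to $wx_0$. It depends only on the first $N$ pivots of $w$, so for distinct letters
these points depend on disjoint sets of variables.

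Given a point $z$, at most one choice of these $N$ pivots satisfies $\gp{y(w)}{x_0}{z}\le\Lambda$. Indeed, this inequality says that
$\gp{x_0}{y(w)}{z}\ge d(x_0,y(w))-\Lambda$, and two solutions would contradict \eqref{eq:branch} by hyperbolicity. So outside probability
$4k^22^{-10N}$,
\begin{equation}\label{eq:heads}
\gp{y(w)}{x_0}{y(w')}>\Lambda\qquad\text{for all distinct letters }w,w'.
\end{equation}
Condition on values of the variables outside the cores which satisfy \eqref{eq:heads}. From now on, the words variable and pivot refer to the
cores only.

For any reduced word $u$ in the letters, the endpoints of its pivots, together with $x_0$ and $ux_0$, form a chain. We need only check this at a
junction $w'^{-1}w$, which we translate to $x_0$. There the sequence passes through $y(w')$, $y(w)$ and the endpoint $y^+$ of the first pivot of
$w$. By \eqref{eq:heads}, $d(y(w'),y(w))>\Lambda$. Since $\gp{y(w)}{x_0}{y^+}=O(1)$, hyperbolicity and \eqref{eq:heads} give
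$\gp{y(w)}{y(w')}{y^+}=O(1)$. The condition at $y(w')$ is symmetric. By \eqref{eq:chain}, (G1) holds with $b=N$, whatever the values of the
variables.

\subsection{Aperiodicity}

A reduced word is now an alternating product of constants and pivots. A \emph{link} is the constant between two consecutive pivots, followed by the
second of them. A \emph{string} is a formal sequence of $N$ consecutive links in a reduced word. It is determined by two letters and a starting
place, so there are at most $4k^2N$ strings. As the word is reduced, the pivots of a string involve $N$ distinct variables.

If $V$ is the first link of a string, let $\widehat V$ be the product of its first $1+N/10$ links, and put $\alpha=[x_0,\widehat Vx_0]$. Let
$\Lambda'$ be the largest value of $|a|$ over our Schottky sets. Let $C'=O(1)$ be a constant, to be fixed in Section \ref{sec:separation}. The
string is \emph{periodic} if $|V|>10\Lambda'$ and there are $q\in G$ and $\sigma\in[\Lambda,|V|/10]$ with
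\begin{equation}\label{eq:period}
d(q\alpha(t),\alpha(t+\sigma))\le2C'\qquad\text{for }|V|/2\le t\le|\widehat V|-\sigma .
\end{equation}
The next proof is a coarse version of the Fine--Wilf periodicity argument, using a commutator in the manner of \cite{bf}.

\begin{lemma}\label{lem:aperiodic}
A given string is periodic with probability at most $2^{-N}$.
\end{lemma}

\begin{proof}
Condition on $V$. It suffices to show that at most one choice of the next $N/10$ variables is periodic. Suppose that there are two, with data
$(\alpha,q,\sigma)$ and $(\tilde\alpha,\tilde q,\tilde\sigma)$. By \eqref{eq:branch} there is $t_0\ge|V|$ such that both geodesics are defined at
$t_1=t_0+\Lambda$, and
\[
\alpha(t)\approx\tilde\alpha(t)\quad(t\le t_0),\qquad d(\alpha(t_1),\tilde\alpha(t_1))\ge2\Lambda-O(1).
\]
Let $\frac7{10}|V|\le t\le t_1$. Since $t-\sigma\le t_0$ and $t-\sigma-\tilde\sigma\ge|V|/2$,
\[
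\tilde q^{-1}q^{-1}\alpha(t)\approx\tilde q^{-1}\alpha(t-\sigma)\approx\tilde q^{-1}\tilde\alpha(t-\sigma)
\approx\tilde\alpha(t-\sigma-\tilde\sigma).
\]
Symmetrically, $q^{-1}\tilde q^{-1}\tilde\alpha(t)\approx\alpha(t-\sigma-\tilde\sigma)$. So the commutator $z=\tilde qq\tilde q^{-1}q^{-1}$ satisfies
$z\alpha(t)\approx\tilde\alpha(t)$ on this range. As $|V|>10\Lambda'$, the range covers the pivot at the end of $V$, whose endpoints are therefore moved
only $O(1)$ by $z$. By Lemma \ref{lem:schottky}(3) and normality, $z\in E$. But then $\alpha(t_1)\approx z\alpha(t_1)\approx\tilde\alpha(t_1)$, a
contradiction.
\end{proof}

Take a second string, with first link $U$, and put $\beta=[x_0,\widehat Ux_0]$, extended by constants beyond its ends. A \emph{placement} of $V$ along $U$ is
a pair $(g_0,b)\in G\times\Z$ with
\[
\bigl|\,b+\tfrac12|V|-\tfrac12|U|\,\bigr|\le|V|,\qquad
d(g_0\alpha(t),\beta(t+b))\le C'\quad\text{for }|V|/2\le t\le|\widehat V| .
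\]

\begin{lemma}\label{lem:placement}
There is a constant $B$, depending only on $\Lambda$, $\Lambda'$ and $\#E$, such that if the string of $V$ is not periodic, then $V$ has at most $B$ placements
along $U$.
\end{lemma}

\begin{proof}
Two placements $(g_0,b)$ and $(\tilde g_0,\tilde b)$ with $b\le\tilde b$ give \eqref{eq:period}, with $q=g_0^{-1}\tilde g_0$ and $\sigma=\tilde b-b$. If
$\sigma=0$, then $q$ moves the ends of the last pivot of $\widehat V$ only $O(1)$, so $q\in E$. Thus each $b$ occurs at most $\#E$ times. The integers $b$ lie in
an interval of length $2|V|$, which settles the case $|V|\le10\Lambda'$. Otherwise any two of them differ by less than $\Lambda$ or by more than $|V|/10$, so there
are at most $20(\Lambda+1)$.
\end{proof}

\subsection{Geometric separation}\label{sec:separation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
It remains to bound the probability that (G2) fails. Suppose that it does. Then there are arbitrarily long geodesics $\gamma$ which lie within $8\delta$ both of a
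geodesic with ends in $Hx_0$ and of a geodesic with ends in $gHx_0$, for some $g\notin HE$ depending on $\gamma$. The chains of the two corresponding reduced words
run along $\gamma$ at distance $O(1)$, and we may assume that they run in the same direction. Give each chain point there a \emph{position}, namely the parameter of
a nearest point of $\gamma$. The links of each chain then divide $\gamma$ into intervals. Their lengths are bounded independently of $\gamma$, as there are only
finitely many links.

\emph{Step 1: finding a placement.} Start with a link in the middle of $\gamma$. If the link of the other chain containing its midpoint is longer by more than $1$,
pass to that link, and repeat. This stops after a number of moves bounded independently of $\gamma$. We obtain links $U$ and $V$, one on each chain and far from the
ends of $\gamma$, whose midpoints have positions differing by at most $\frac12\min\{|U|,|V|\}+O(1)$.

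Consider the strings beginning with $U$ and $V$, and choose the names so that $\widehat V$ ends no later than $\widehat U$. Then the part of $\widehat V$ after the
midpoint of $V$ lies along $\widehat U$, up to $O(1)$. Let $v_U,v_V\in G$ be the group elements at which the two strings begin. It follows that $g_0=v_U^{-1}v_V$ is
part of a placement of $V$ along $U$, for a suitable constant $C'=O(1)$. This fixes $C'$.

\emph{Step 2: choosing variables.} Order the $2N$ pivots of the two strings by the positions of their initial points, breaking ties arbitrarily. There are at most
$4^N$ possible orders. We define a set $Z$ of variables, depending only on the two strings and the order.

Begin with the $N$ variables of the string whose last pivot comes first. Remove those which occur in $\widehat U$ or $\widehat V$. Also remove those whose first
occurrence in the order is immediately followed by the same variable with the opposite sign. There are at most four of the latter. Indeed, each string meets at most
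two cores, and two copies of a core read in opposite directions can have adjacent occurrences of at most one variable. For large $N$, at least $2N/3$ variables remain.
List them by first occurrence, and let $Z$ consist of the first, third, fifth and so on. Then $\#Z\ge N/3$.

\emph{Step 3: the variables in $Z$ are forced.} Let $a\in Z$. Its first occurrence is a pivot from $vx_0$ to $va^\e x_0$. By the choice made in Step 2, the other string
has a later pivot. Let the first such run from $v'x_0$ to $v'a'^{\e'}x_0$. The element $v^{-1}v'$ is determined by $g_0$ and the variables occurring before $a$.

If $d(vx_0,v'x_0)\ge\Lambda$, then, since both chains follow $\gamma$,
\begin{equation}\label{eq:force1}
\gp{x_0}{a^\e x_0}{v^{-1}v'x_0}\ge\Lambda-O(1).
\end{equation}
Otherwise, by Lemma \ref{lem:schottky}(2), the two pivots are adjacent in the order, and
\begin{equation}\label{eq:force2}
\gp{x_0}{a^\e x_0}{v^{-1}v'a'^{\e'}x_0}\ge\Lambda-O(1).
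\end{equation}
In this second case $a'$ is a different variable from $a$. The same variable with the opposite sign was excluded in Step 2. If it were the same variable with the same
sign, then $v^{-1}v'$ would move $x_0$ and $a^\e x_0$ at most $\Lambda+O(1)$, and so would lie in $E$. But then $\{v,v'\}=\{hz,gh'z\}$, where $h,h'\in H$ and $z$ is the
part of the letter preceding this pivot. This gives $g\in HE$, a contradiction. Moreover, by the choice of $Z$, either $a'\notin Z$ or $a'$ first occurs before $a$.

By Lemma \ref{lem:schottky}(1) and hyperbolicity, each of \eqref{eq:force1} and \eqref{eq:force2} holds for at most one value of $a$. So, given $g_0$, the variables
outside $Z$ and the earlier variables of $Z$, there are at most two possible values for $a$.

\emph{Step 4: conclusion.} Fix the two strings and the order. Reveal the variables outside $Z$. They determine $\widehat U$ and $\widehat V$, so unless the string of $V$
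is periodic, Lemma \ref{lem:placement} leaves at most $B$ choices for $g_0$. For each choice, reveal the variables of $Z$ in turn. By Step 3, they all take permitted values
with probability at most $(2^{-9})^{N/3}=8^{-N}$. Together with Lemma \ref{lem:aperiodic}, this shows that (G2) fails with probability at most
\[
4k^2N\,2^{-N}+(4k^2N)^2\,4^N B\,8^{-N}.
\]
Add the probabilities $ke^{-\kappa n}$ and $4k^22^{-10N}$ discarded earlier. For large $n$ we have $N\ge cn$, with $c=\kappa/4$. So there are $K$ and $\theta<1$ such that $H$
fails to be $cn$-good with probability at most
\[
\min\{1,(Kk\theta^n)^4\}\le Kk\theta^n.\qedhere
\]
\end{proof}

\end{document}
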